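\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
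\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\Xtri}{X_{\mathrm{tri}}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\Ddif}{D_{\mathrm{dif}}}
\newcommand{\DpdR}{D_{\mathrm{pdR}}}
\newcommand{\rhobar}{\overline{\rho}}

\title[Companion points in non-regular weights]{A short proof of the existence of companion points in non-regular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Wu: under the Taylor--Wiles hypothesis, a generic crystalline point on the eigenvariety of a definite unitary group has all the companion points and companion constituents predicted for its refinement, whatever its Hodge--Tate weights. The regular case, due to Breuil--Hellmann--Schraen, is reproved rather than used. A contracting torus action replaces the geometric representation theory in the study of the local model, and a hyperplane section of the patched eigenvariety replaces the partial eigenvarieties.
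\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p>2$ be a prime. Breuil, Hellmann and Schraen \cite{BHS3} found the companion points of a generic crystalline point on the eigenvariety of a definite unitary group when the Hodge--Tate weights are regular. Wu \cite{Wu1} treated arbitrary Hodge--Tate weights, for one refinement at a time. This paper gives a short proof of Wu's theorem which handles regular and non-regular weights together.

\subsection{Companion points and the main result}\label{sec:setting}
Let $F/F^+$ be a CM extension of a totally real field in which every place of $S_p=\{v\mid p\}$ splits. Choose a place of $F$ above each $v\in S_p$, and write $F_v$ for the completion, $\varpi_v$ for a uniformizer and $q_v$ for the size of the residue field. Let $\mathbb{G}$ be a totally definite unitary group over $F^+$ in $n\geq2$ variables, split over $F$ and quasi-split at all finite places. Thus $G_p=\mathbb{G}(F^+\otimes\Q_p)\simeq\prod_v\GL_n(F_v)$. Let $B_p$, $\overline{B}_p$ and $T_p$ be its upper triangular, lower triangular and diagonal subgroups. Let $L/\Q_p$ be a large finite extension, and put $\Sigma_v=\Hom(F_v,L)$ and $\Sigma=\coprod_v\Sigma_v$.

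Fix a tame level $U^p$ and a modular, absolutely irreducible, $n$-dimensional mod $p$ representation $\rhobar$ of $\Gal(\overline{F}/F)$. A lift $\rho$ of $\rhobar$ cuts out a $G_p$-representation $\Pi(\rho)$ in the space of $p$-adic automorphic forms of level $U^p$. The points of the eigenvariety $Y(U^p,\rhobar)$ are the pairs $(\rho,\delta)$ such that the character $\delta$ of $T_p$ occurs in Emerton's Jacquet module $J_{B_p}(\Pi(\rho)^{\an})$.

We index companion points by weights. The group $W=\mathcal{S}_n^{\Sigma}$ acts on $\Lambda=(\Z^n)^{\Sigma}$. Write $k'\preceq k$ if $k'$ is obtained from $k$ by a sequence of moves, each of which exchanges two entries $k_{\tau,j}>k_{\tau,j'}$ with $j<j'$. Let $z^k$ be the algebraic character of $T_p$ of weight $k$. For a character $\delta=(\delta_{v,j})$ of $T_p$, put $\iota(\delta)=\delta_{B_p}\cdot(\delta_{v,j}\epsilon^{j-1})_{v,j}$, where $\delta_{B_p}$ is the modulus character and $\epsilon$ is the cyclotomic character. If $\eta$ is smooth, then $\iota(z^k\eta)$ has weight $\lambda(k)=(k_{\tau,j}+j-1)_{\tau,j}$. The corresponding \emph{companion constituent} is the representation of Orlik--Strauch \cite{OS}
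\[
\cL_k(\eta)=\mathcal{F}_{\overline{B}_p}^{G_p}\Big(\overline{L}(-\lambda(k)),\,(\eta_{v,j}|\cdot|_v^{j-1})_{v,j}\Big),
\]
where $\overline{L}(\mu)$ is the simple module of highest weight $\mu$ for $\overline{B}_p$.

Suppose that every local representation $\rho_v$, $v\in S_p$, is crystalline, and let $\varphi_{v,1},\dots,\varphi_{v,n}$ be the eigenvalues of its linearized Frobenius. We call $\rho$ \emph{generic crystalline} if $\varphi_{v,j}/\varphi_{v,j'}\notin\{1,q_v\}$ for $j\neq j'$. A \emph{refinement} $\cR$ is an ordering of the eigenvalues for each $v$. It gives the unramified character $\eta_{\cR}$ of $T_p$ with $\eta_{\cR,v,j}(\varpi_v)=\varphi_{v,j}$, and a complete flag in each $D_{\mathrm{dR}}(\rho_v)$. Let $k_{\cR}\in\Lambda$ list the Hodge--Tate weights of the graded pieces of these flags. The companion characters predicted by Breuil \cite{Br1,Br2} and Hansen \cite{Ha} for the refinement $\cR$ form the set
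\[
W_{\cR}(\rho)=\{\iota(z^k\eta_{\cR})\mid k\succeq k_{\cR}\}.
\]

\begin{theorem}\label{thm:main}
Assume that $U^p$ is small enough \cite[(3.9)]{BHS2} and that the Taylor--Wiles hypothesis holds: $F/F^+$ is unramified, $\zeta_p\notin F$, $U^p$ is hyperspecial at the inert places, and $\rhobar(\Gal(\overline{F}/F(\zeta_p)))$ is adequate. Let $(\rho,\delta)\in Y(U^p,\rhobar)$ with $\rho$ generic crystalline. Then $\delta\in W_{\cR}(\rho)$ for some refinement $\cR$. For this $\cR$ and for $k\in\Lambda$, the pair $(\rho,\iota(z^k\eta_{\cR}))$ lies on $Y(U^p,\rhobar)$ if and only if $k\succeq k_{\cR}$, and in that case $\cL_k(\eta_{\cR})$ embeds into $\Pi(\rho)^{\an}$.
\end{theorem}

\begin{remark}
This is \cite[Thm.~1.1]{Wu1}. In the notation used there, $k=w(\mathbf{h})$, $\lambda(k)=ww_0\cdot\lambda$, and $\preceq$ is the Bruhat order on $W/W_P$. Wu later deduced the existence of the companion points for the other refinements \cite{Wu2}. We do not reprove that result, nor the auxiliary theorems of \cite{Wu1} at points which are not crystalline.
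\end{remark}

\subsection{The method}
As in \cite{BHS3,Wu1}, we work on the patched eigenvariety, and we model the trianguline variety on a scheme $Z$ of pairs $(\nu,F)$. Here $\nu$ is Fontaine's nilpotent operator and $F$ is the Hodge filtration. There are three steps.

First, $\nu=0$ at a crystalline point. At such a point each irreducible component of $Z$ is a cone for an action of $\mathbb{G}_m$, so its completed local ring is a domain (Proposition \ref{prop:cone}). It follows that every formal arc in the relevant component of $Z$ lifts to the patched eigenvariety.

Second, let $k$ be the weight of a point, and let $s$ exchange two adjacent entries $k_{\tau,i}>k_{\tau,i+1}$. Cut the patched eigenvariety by the hyperplane on which the difference of these two weights is constant. If the companion point of weight $sk$ is missing, a small slope argument shows that crystalline points are dense in this section (Proposition \ref{prop:dense}). This imposes a rank condition on $\nu$, which an explicit arc violates when $sk\succeq k_{\cR}$. Repeating the argument, we reach $k_{\cR}$.

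Third, an arc with $\nu=0$ separates the constituent $\cL_k$ from all the smaller ones.

\begin{example}
Let $F^+=\Q$, $n=3$ and $k_{\cR}=(1,2,1)$. Suppose that the point of weight $(2,1,1)$ exists and that the point of weight $(1,2,1)$ does not. The section $\wt(\delta_1)-\wt(\delta_2)=1$ has many points of regular weight $(a+1,a,b)$ with $a\gg b$. For slope reasons their only possible companion has weight $(a,a+1,b)$, so most of them are classical, hence crystalline. Therefore $\nabla-\wt(\delta_1)$ has a kernel of rank at least $2$ on $\Ddif^+/t^2$ along the section. But the local model gives an arc in the section with $\nu=u(E_{12}+E_{33})$. At the generic point of the arc this kernel is $\ker\nu$, which is a line.
\end{example}

\subsection{Earlier work}
The closest work is \cite{Wu1}. It introduced the local model with partial flags, as well as the idea of descending through simple reflections by playing partial classicality against a partial de Rham property. That idea develops work of Ding \cite{Di1,Di2}. Our second step is a rank one form of it, and \S\ref{sec:model} follows \cite[\S3]{BHS3} and \cite[\S3]{Wu1} closely. The third step is a version for formal arcs of Steps 8 and 9 in the proof of \cite[Thm.~5.3.3]{BHS3}.

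The proof in \cite{Wu1} uses the Cohen--Macaulayness and normality theorems of \cite{BR,BHS3}, the connectedness of Springer fibers, and generalized Steinberg varieties. It also constructs patched partial eigenvarieties and families of almost de Rham $(\varphi,\Gamma)$-modules, and it runs an induction over the Schubert strata of crystalline deformation spaces. None of this is needed here. We use no result of \cite{Wu1}, and from \cite{BHS3} only the deformation theory recalled in \S\ref{sec:model} and an adjunction formula.

Contracting actions were used to prove unibranchness of other local models by Le, Le Hung, Levin and Morra \cite[\S3.4]{LLHLM}. The small slope argument adapts \cite{Ch} and \cite[Thm.~3.19]{BHS1}, and weights with one fixed gap also appear in \cite{Wu2}. The use of $\Ddif$ to interpolate de Rham conditions comes from \cite{BC}. For recent local results in regular weights, see \cite{Qi,CMQ}.

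\subsection{Outline of the paper}
In \S\ref{sec:unibranch} we study $Z$, and in \S\ref{sec:model} we compare it with the trianguline variety. \S\ref{sec:hyperplane} treats hyperplane sections of the patched eigenvariety. Theorem \ref{thm:main} is proved in \S\ref{sec:applications}.

\subsection{Notation}
We enlarge $L$ when necessary, and we tacitly extend scalars to residue fields of points. Let $\cT$ be the rigid space of characters of $T_p$. For $\tau\in\Sigma_v$, we write $\wt_{\tau,j}(\delta)$ for the $\tau$-weight of $\delta_{v,j}$. The cyclotomic character has Hodge--Tate weight $1$. Let $\mathcal{C}_L$ be the category of local Artinian $L$-algebras with residue field $L$.

An \emph{arc} of a scheme or rigid space $X$ at an $L$-point $x$ is a local $L$-algebra map $\hO_{X,x}\to L[[u]]$. It \emph{lies in} a Zariski closed subset if it kills the ideal of that subset. As $L[[u]]$ is a domain, an arc lying in a finite union of Zariski closed subsets lies in one of them.

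\section{Unibranchness}\label{sec:unibranch}

\subsection{The varieties}
Fix $k_0\in\Lambda$. In this section all weights belong to the orbit $Wk_0$. Let $B$ be the upper triangular subgroup of $\GL_{n/L}^{\Sigma}$ and $\fb$ its Lie algebra. A weight $k$ defines a tuple $F^k$ of increasing filtrations of $L^n$ by
\[
F^k_{\tau,a}=\langle e_j\mid k_{\tau,j}\leq a\rangle\qquad(\tau\in\Sigma,\ a\in\Z).
\]
The $F^k$ lie in one partial flag variety $\Fl$ of $\GL_{n/L}^\Sigma$. Its Schubert cells are the orbits $\Fl_k=B\cdot F^k$, and $\overline{\Fl_k}=\bigcup_{k'\preceq k}\Fl_{k'}$. Consider the closed subscheme
\[
Z=\{(\nu,F)\in\fb\times\Fl\mid \nu F\subset F\}.
\]
Let $Z_k^\circ$ be the preimage of $\Fl_k$ in $Z$, and let $Z_k$ be its reduced closure.

\begin{lemma}\label{lem:components}
\begin{enumerate}
\item The $Z_k$ are the irreducible components of $Z$. Each has dimension $\dim B$.
\item $Z_k^\circ$ meets $Z_{k'}$ only if $k\preceq k'$.
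\item On $Z_k$ the diagonal entries $\nu_{\tau,jj}$ are pairwise distinct functions, and
\[
\det(T-\nu_\tau\mid\gr_aF_\tau)=\prod_{j:\,k_{\tau,j}=a}(T-\nu_{\tau,jj}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_k$ be the stabilizer of $F^k$ in $B$. Then $Z_k^\circ=B\times^{B_k}\mathrm{Lie}(B_k)$ is irreducible of dimension $\dim B$, which gives (1). Part (2) follows from the closure relations in $\Fl$. For (3), note that $\mathrm{Lie}(B_k)$ contains all diagonal matrices. Both sides of the identity are $B$-invariant, and they agree above $F^k$.
\end{proof}

\subsection{A contracting action}
Put $o=(0,F^{k_0})\in Z$. The open cell $\Omega\subset\Fl$ centered at $F^{k_0}$ is an affine space. It consists of the points $(1+x)F^{k_0}$, where $x_{\tau,jj'}=0$ unless $k_{0,\tau,j}>k_{0,\tau,j'}$. Let $\chi(u)=\mathrm{diag}(u^{k_{0,\tau,j}})$ and choose an integer $M$ larger than all differences of entries of $k_0$. Define an action of $\mathbb{G}_m$ by
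\[
u\cdot(\nu,F)=\big(u^M\chi(u)\nu\chi(u)^{-1},\ \chi(u)F\big).
\]
It preserves each $Z_k^\circ$ and each $Z_k$. On the affine space $\fb\times\Omega$ with origin $o$, it is linear with positive weights.

\begin{proposition}\label{prop:cone}
We have $o\in Z_k$ if and only if $k\succeq k_0$. In that case $\hO_{Z_k,o}$ is a domain.
\end{proposition}
\begin{proof}
The first claim follows from Lemma \ref{lem:components}(2) and the inclusion $\{0\}\times\overline{\Fl_k}\subset Z_k$. If $o\in Z_k$, the coordinate ring of $Z_k\cap(\fb\times\Omega)$ is a finitely generated graded domain $\bigoplus_{d\geq0}A_d$ with $A_0=L$. Its completion at $o$ is $\prod_{d\geq0}A_d$. This is a domain, as one sees by multiplying terms of lowest degree.
\end{proof}

\begin{lemma}\label{lem:arcs}
Let $k\succeq k_0$.
\begin{enumerate}
\item There is an arc of $Z_k$ at $o$ with $\nu=0$ whose generic point lies in $Z_k^\circ$.
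\item Suppose that $k_{\tau,i}>k_{\tau,i+1}$ and $sk\succeq k_0$, where $s\in W$ exchanges these two entries. Then there is an arc of $Z_k$ at $o$ such that $\nu_{\tau,ii}=\nu_{\tau,i+1,i+1}$ and $L((u))^n$ is a cyclic $L((u))[\nu_\tau]$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $L$-point $(\nu,F)$ of $Z_k\cap(\fb\times\Omega)$ gives an arc $u\mapsto u\cdot(\nu,F)$ at $o$. If $k'\succeq k_0$, then $\Fl_{k'}$ meets $\Omega$, so $bF^{k'}\in\Omega$ for some $b\in B(L)$. For (1), take $k'=k$ and use the point $(0,bF^k)$.

For (2), let $E_{jj'}$ be the elementary matrices in the factor indexed by $\tau$. Put $\nu^0=d+E_{i,i+1}$, where $d$ is diagonal in that factor and its only two equal entries are $d_i=d_{i+1}$. For $c\neq0$, consider
\[
\big(\nu^0+cE_{ii},\ (1-cE_{i+1,i})F^{sk}\big).
\]
In the standard basis, replace $e_{i+1}$ by $e_i-ce_{i+1}$. The new basis is adapted to the standard flag and consists of eigenvectors of $\nu^0+cE_{ii}$. It splits the above filtration with weights $k$. So this point lies in $Z_k^\circ$, and letting $c\to0$ gives $(\nu^0,F^{sk})\in Z_k$. Now take $k'=sk$ and use the point $(b\nu^0b^{-1},bF^{sk})\in Z_k$. The resulting arc has diagonal $u^Md$, and its operator $\nu_\tau$ is conjugate over $L((u))$ to $u^M\nu^0_\tau$, which is cyclic.
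\end{proof}

\section{Local models for the trianguline variety}\label{sec:model}

\subsection{Almost de Rham representations}
Let $K=F_v$, $K_\infty=K(\mu_{p^\infty})$, $\tau\in\Sigma_v$ and $N\geq1$. Let $r_A$ be an $n$-dimensional representation of $\Gal(\overline{K}/K)$ over an affinoid $L$-algebra $A$. The $\tau$-part $E_{\tau,N}(r_A)$ of $\Ddif^+(r_A)/t^N$ is a projective module of rank $nN$ over $K_\infty\otimes_{K,\tau}A$. The infinitesimal action of $\Gamma=\Gal(K_\infty/K)$ is a linear endomorphism $\nabla$ of it. The formation of this pair commutes with base change in $A$ (\cite[\S4.3]{BC}, \cite[Thm.~2.2.17]{KPX}). For $N=1$, the characteristic polynomial of $\nabla$ is the $\tau$-Sen polynomial.

Suppose that $A$ is local Artinian and that the Sen weights of $r_A$ modulo $\fm_A$ are integers. Then $\DpdR(r_A)$ is free of rank $n$ over $K\otimes_{\Q_p}A$. It carries a nilpotent operator $\nu$, which vanishes exactly when $r_A$ is de Rham, and a $\nu$-stable Hodge filtration (\cite[\S3]{Fo}, \cite[\S\S3.1--3.2]{BHS3}). We index the filtration increasingly, by $F_a=\mathrm{Fil}^{-a}$, so that its jumps are the Hodge--Tate weights.

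By \cite[\S3]{Fo}, $\Ddif(r_A)=K_\infty((t))\otimes_K\DpdR(r_A)$ with $\nabla=t\,\partial_t+\nu$. The $\Gamma$-stable lattice $\Ddif^+(r_A)$ is the product of its intersections with the generalized eigenspaces of $\nabla$, and these intersections are the $t^aK_\infty\otimes_KF_a$. Hence
\begin{equation}\label{eq:dif}
E_{\tau,N}(r_A)\simeq\bigoplus_{a\in\Z}K_\infty\otimes_{K,\tau}\big(F_{\tau,a}/F_{\tau,a-N}\big),\qquad \nabla=a+\nu_\tau\text{ on the summand of index }a.
\end{equation}

\subsection{Deformations}\label{sec:def}
Let $\fX_p$ be the product over $v\in S_p$ of the rigid framed deformation spaces of the $\rhobar_v$. Constructions applied to a point $r=(r_v)$ of $\fX_p$ are applied to each $r_v$. Let $r\in\fX_p(L)$ be generic crystalline, and put $\cM=\Drig(r)[1/t]$.

The $(\varphi,\Gamma)$-module $\cM_v$ is the direct sum of the rank one modules attached to the unramified characters $\varpi_v\mapsto\varphi_{v,j}$ \cite{Be}. After inverting $t$, two characters give isomorphic rank one modules if their ratio is algebraic, and otherwise there is no non-zero map between the modules. So the triangulations of $\cM$ correspond to the refinements $\cR$, and the parameters of the triangulation attached to $\cR$ are the characters $z^k\eta_{\cR}$ with $k\in\Lambda$.

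Fix $\cR$ and its triangulation $\cM_\bullet$. Choose a basis of $\DpdR(r)=D_{\mathrm{dR}}(r)$ which is adapted to the flag of $\cR$ and splits the Hodge filtration. In this basis the Hodge filtration is $F^{k_{\cR}}$. We apply \S\ref{sec:unibranch} with $k_0=k_{\cR}$.

Since $r$ is generic, $\eta_{\cR}$ belongs to the set $\cT_0^n$ of \cite{BHS3}. We recall three results of that paper on deformations over $A\in\mathcal{C}_L$. None of them assumes that the weights are regular.
\begin{enumerate}[label=(D\arabic*)]
\item Lifts $r_A$ of $r$, together with a triangulation of $\Drig(r_A)[1/t]$ lifting $\cM_\bullet$, are pro-represented by a quotient $R^{\triangle}$ of $\hO_{\fX_p,r}$. Such a triangulation has a unique parameter $\eta_A$ lifting $\eta_{\cR}$ \cite[Prop.~3.4.6, Lem.~3.3.4]{BHS3}.
\item Consider deformations of $(\cM,\cM_\bullet)$, together with a basis of $\DpdR$ which lifts the chosen one and is adapted to the flag. These objects have no automorphisms and are pro-representable. The matrix of $\nu$ defines a formally smooth map, of relative dimension $\dim B$, to the completion of $\fb$ at $0$. Moreover $\nu_{\tau,jj}=\wt_{\tau,j}(\eta_A)$ \cite[Cor.~3.1.9, Cor.~3.3.9, Cor.~3.5.6, Prop.~3.5.7]{BHS3}.
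\item Given a deformation $\cM_A$ of $\cM$, the deformations $D_A$ of $\Drig(r)$ with $D_A[1/t]=\cM_A$ correspond bijectively to the $\nu$-stable lifts of the Hodge filtration with projective graded pieces \cite[Prop.~3.5.1, Lem.~3.2.2]{BHS3}.
\end{enumerate}
(The statements cited in (D2) allow arbitrary bases, and we have taken the fiber over the standard flag.) Put $e=n^2|S_p|+\dim B$.

\begin{lemma}\label{lem:ring}
The objects of \textup{(D1)}, together with a basis as in \textup{(D2)}, are pro-represented by a ring $R^{\square}$. It is a power series ring in $\dim B$ variables over $R^{\triangle}$. Through $(\nu,F)$, it is also a power series ring in $e$ variables over $\hO_{Z,o}$.
\end{lemma}
\begin{proof}
The bases form a torsor under the completion of $B$, which gives the first description. By (D2) and (D3), the deformations of $\Drig(r)$ with a triangulation of $\Drig(r)[1/t]$ and a basis are formally smooth of relative dimension $\dim B$ over $\hO_{Z,o}$. Deforming $\Drig(r)$ is equivalent to deforming the Galois representation. Framing the latter adds $n^2|S_p|$ variables.
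\end{proof}

\subsection{The trianguline variety}
Let $\Xtri\subset\fX_p\times\cT$ be the product of the trianguline varieties of the $\rhobar_v$. It is reduced and equidimensional of dimension $e$ \cite[Thm.~2.6]{BHS1}. On it, the $\tau$-Sen polynomial of the universal representation is
\begin{equation}\label{eq:sen}
\prod_{j=1}^n\big(T-\wt_{\tau,j}(\delta)\big),
\end{equation}
where $\delta$ is the universal character (\cite[Prop.~2.9]{BHS1}, \cite[Lem.~3.7.6]{BHS3}). For every affinoid open $U\subset\Xtri$, there is a proper surjection $f:\widetilde{U}\to U$ such that $f^*\Drig[1/t]$ is, locally on $\widetilde U$, trianguline of parameter $\delta$ \cite[Cor.~6.3.10]{KPX}.

\begin{theorem}\label{thm:model}
Let $x=(r,\delta)\in\Xtri(L)$ with $r$ generic crystalline. Then $\delta=z^k\eta_{\cR}$ for a refinement $\cR$ and some $k\succeq k_{\cR}$. Embed $\Spf R^{\triangle}$ in $\fX_p\times\cT$ by $(r_A,z^k\eta_A)$. Then $\hO_{\Xtri,x}$ is a quotient of $R^{\triangle}$, and its spectrum has the same preimage in $\Spec R^{\square}$ as $Z_k$. In particular $\hO_{\Xtri,x}$ is a domain.
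\end{theorem}
\begin{proof}
Take $f:\widetilde{U}\to U$ as above, with $x\in U$. Specializing at a point above $x$ gives a triangulation of $\cM$ of parameter $\delta$. Hence $\delta=z^k\eta_{\cR}$ for some $\cR$, and $k\in Wk_{\cR}$ by \eqref{eq:sen}.

That $\hO_{U,x}$ is a quotient of $R^{\triangle}$ is \cite[Prop.~3.7.2, 3.7.3]{BHS3}. We include the argument, since it was pointed out in \cite{Wu1} that the residue fields need care. The ring $R^{\triangle}$ commutes with a finite extension $L'/L$. Indeed, the natural map $R^{\triangle}_{L'}\to R^{\triangle}\otimes_LL'$ is surjective, and by Lemma \ref{lem:ring} the two Noetherian rings become isomorphic after adjoining $\dim B$ variables. So for each $x'\in f^{-1}(x)$, the triangulation on $\widetilde U$ shows that the ideal of $\Spf R^{\triangle}$ vanishes in $\hO_{\widetilde{U},x'}$. As $U$ is reduced, $\cO_U\to f_*\cO_{\widetilde U}$ is injective. By the theorem on formal functions we obtain injections
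\[
\hO_{U,x}\hookrightarrow\varprojlim_jH^0\big(\widetilde{U},\cO_{\widetilde{U}}/\fm_x^j\cO_{\widetilde{U}}\big)\hookrightarrow\prod_{x'}\hO_{\widetilde{U},x'},
\]
so the ideal vanishes in $\hO_{U,x}$.

The preimage of $\Spec\hO_{U,x}$ in $\Spec R^{\square}$ is reduced and equidimensional of dimension $e+\dim B$. By Lemma \ref{lem:components}(1), Proposition \ref{prop:cone} and Lemma \ref{lem:ring}, the irreducible components of $\Spec R^{\square}$ are the preimages of the $Z_{k'}$ with $k'\succeq k_{\cR}$, and they have this same dimension. So our preimage is a non-empty union of them.

Suppose that the component of index $k'$ occurs. Compute the $\tau$-Sen polynomial on it in two ways: by \eqref{eq:sen} and (D2), and by \eqref{eq:dif} and Lemma \ref{lem:components}(3). This gives
\[
\prod_j(T-k_{\tau,j}-\nu_{\tau,jj})=\prod_a\det(T-a-\nu_\tau\mid\gr_aF_\tau)=\prod_j(T-k'_{\tau,j}-\nu_{\tau,jj}).
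\]
The coefficients lie in a local domain, and the $\nu_{\tau,jj}$ are distinct elements of its maximal ideal. Comparing roots gives $k'=k$.
\end{proof}

\section{Hyperplane sections of the patched eigenvariety}\label{sec:hyperplane}

\subsection{The patched eigenvariety}
We keep the hypotheses of Theorem \ref{thm:main}. Patching \cite{CEGGPS}, \cite[Thm.~3.5]{BHS1} gives a ring $R_\infty$ acting on a unitary Banach representation $\Pi_\infty$ of $G_p$. The rigid generic fiber $\fX_\infty$ of $\Spf R_\infty$ is a closed subspace of $\fX_p\times\fX'$, where $\fX'$ accounts for the places away from $p$ and the patching variables. Let $\Pi\subset\Pi_\infty$ be the space of locally $R_\infty$-analytic vectors. For $y\in\fX_\infty$, let $\Pi[y]$ be the subspace killed by the maximal ideal of $y$. If $\rho$ comes from $Y(U^p,\rhobar)$, there is a point $y$ above $(\rho_v)_v\in\fX_p$ with
\begin{equation}\label{eq:patch}
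\Pi(\rho)^{\an}\simeq\Pi[y].
\end{equation}

The dual of $J_{B_p}(\Pi)$ is the space of sections of a coherent sheaf on $\fX_\infty\times\cT$, whose support is the patched eigenvariety. Let $X$ be its preimage under $\iota$. Thus $(y,\delta)\in X$ if and only if $\iota(\delta)$ occurs in $J_{B_p}(\Pi[y])$. Let $N_0$ be the group of integral upper unipotent matrices, and let $T_p^+=\{t\in T_p\mid tN_0t^{-1}\subset N_0\}$. The canonical map $J_{B_p}(\Pi)\to\Pi^{N_0}$ identifies eigenvectors for $T_p$ with eigenvectors for the Hecke operators $\delta_{B_p}(t)\sum_{g\in N_0/tN_0t^{-1}}gt$, $t\in T_p^+$ \cite[\S\S3.2, 3.4]{Em1}.

We use the following standard properties. Write $\fg$ for the base change to $L$ of the $\Q_p$-Lie algebra of $G_p$. Write $M(\lambda)$ for the Verma module of highest weight $\lambda$ for $B_p$, and $L(\lambda)$ for its simple quotient.
\begin{enumerate}[label=(E\arabic*)]
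\item $X$ is a union of irreducible components of $\Xtri\times\fX'$ \cite[Thm.~3.21]{BHS1}.
\item Let $T^0$ be the maximal compact subgroup of $T_p$, and let $\mathcal{W}$ be the product of the space of characters of $T^0$ with a suitable open polydisc. There is a map $X\to\mathcal{W}$ whose first component is $\delta|_{T^0}$. The space $X$ is equidimensional of dimension $\dim\mathcal{W}$, and it is covered by affinoid opens which are finite over affinoid opens of $\mathcal{W}$ \cite[Prop.~3.11, Cor.~3.12]{BHS1}.
\item If $\eta$ is smooth, $k'\preceq k$ and $(y,z^{k'}\eta)\in X$, then $(y,z^k\eta)\in X$ \cite[Thm.~5.5]{BHS2}.
\item If $\lambda$ is dominant and the algebraic representation $L(\lambda)$ of $\prod_v\GL_n(\cO_{F_v})$ maps non-trivially to $\Pi[y]$, then the image of $y$ in $\fX_p$ is crystalline (\cite[Lem.~4.17]{CEGGPS}, \cite[\S3.5]{BHS1}).
\item For each $t\in T_p^+$, the function $|\delta(t)|$ is bounded above on all of $X$. Indeed, $\Pi_\infty$ is unitary, so the Hecke operator of $t$ has norm at most $|\delta_{B_p}(t)|$.
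\end{enumerate}

\subsection{Companion constituents in families}
For $k\in\Lambda$, define two subsets of $\fX_\infty\times\cT$:
\begin{align*}
X_k&=\{(y,\eta)\mid(y,z^k\eta)\in X\},\\
X_k^{\soc}&=\{(y,\eta)\mid\wt(\eta)=0\text{ and }\Hom_{G_p}(\cL_k(\eta),\Pi[y])\neq0\}.
\end{align*}
The first is a translate of $X$. The next lemma is taken from \cite[\S5]{BHS3}.

\begin{lemma}\label{lem:soc}
The set $X_k^{\soc}$ is Zariski closed, and
\[
X_k^{\soc}\subset X_k\cap\{\wt(\eta)=0\}\subset\bigcup_{k'\preceq k}X_{k'}^{\soc}.
\]
\end{lemma}
\begin{proof}
Let $\eta$ be smooth and let $\psi$ be the smooth part of $\iota(\eta)$. For $M$ in the BGG category with integral weights, put
\[
\cH(M)=\Hom_{T_p^+}\big(\psi,\Hom_{U(\fg)}(M,\Pi[y])^{N_0}\big).
\]
This contravariant functor is left exact. Evaluation at the highest weight vector identifies $\cH(M(\lambda(k)))$ with the Hecke eigenspace of character $\iota(z^k\eta)$ in $\Pi[y]^{N_0}$. It identifies $\cH(L(\lambda(k)))$ with the subspace killed by $I$, where $I\subset U(\fg)$ is the annihilator of the highest weight vector of $L(\lambda(k))$. By Breuil's adjunction formula (\cite[Prop.~4.2]{Br2}, \cite[Lem.~5.2.1]{BHS3}),
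\[
\cH(L(\lambda(k)))=\Hom_{G_p}(\cL_k(\eta),\Pi[y]).
\]
The simple subquotients of $M(\lambda(k))$ are the $L(\lambda(k'))$ with $k'\preceq k$ \cite[\S5.1]{Hu}. Both inclusions follow.

Consider the vectors $f\in J_{B_p}(\Pi)$ such that $I$ kills the image of $tf$ in $\Pi$ for every $t\in T_p$. They form a closed subspace stable under $R_\infty$ and $T_p$. Its dual is therefore the space of sections of a coherent sheaf \cite[Prop.~6.4.11]{Em2}. The support of this sheaf is the set of eigensystems in the subspace, which is $\{(y,\iota(z^k\eta))\mid(y,\eta)\in X_k^{\soc}\}$.
\end{proof}

\subsection{Density of crystalline points}
Let $\xi=(y,\eta)$ be an $L$-point of $X_k$. Assume that $\eta$ is unramified and that $\eta_{v,j}(\varpi_v)\neq q_v\eta_{v,j'}(\varpi_v)$ for all $v$ and $j\neq j'$. Suppose that $k_{\tau,i}>k_{\tau,i+1}$, and let $s\in W$ exchange these two entries. Choose an affinoid neighborhood $U$ of $\xi$ in $X_k$ which is finite over an affinoid open $V\subset\mathcal{W}$. This is possible by (E2), and we translate the map so that its first component at $(y',\eta')$ is $\eta'|_{T^0}$. Put
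\[
H=\{(y',\eta')\in U\mid\wt_{\tau,i}(\eta')=\wt_{\tau,i+1}(\eta')\}.
\]
A point is called crystalline if its image in $\fX_p$ is crystalline.

\begin{proposition}\label{prop:dense}
Suppose that $\xi\notin X_{sk}$. Then the crystalline points are Zariski dense in every irreducible component $C$ of $H$ containing $\xi$.
\end{proposition}
\begin{proof}
For $c>0$, let $\Lambda_c$ be the set of $a\in\Lambda$ such that
\[
a_{\tau,i}=a_{\tau,i+1},\qquad a_{\sigma,j}-a_{\sigma,j+1}>c\quad\text{for all }(\sigma,j)\neq(\tau,i).
\]
Let $C_c$ be the set of $(y',\eta')\in C$ such that $\eta'=z^a\eta''$ with $a\in\Lambda_c$ and $\eta''$ unramified.

We first show that $C_c$ is Zariski dense in $C$. The weight map on characters of $T^0$ is \'etale, so $\wt_{\tau,i}=\wt_{\tau,i+1}$ defines a smooth hypersurface in $V$. Let $V'$ be its connected component containing the image of $\xi$. The map $C\to V'$ is finite and $\dim C\geq\dim U-1=\dim V'$, so it is surjective. If $a$ is divisible by $\prod_v(q_v-1)$ and by a large power of $p$, then $z^a|_{T^0}$ is close to the trivial character. Such elements of $\Lambda_c$ are $p$-adically dense near $0$ in the $\Z_p$-points of the hyperplane $a_{\tau,i}=a_{\tau,i+1}$. Hence the image of $C_c$ is Zariski dense in $V'$. The Zariski closure of $C_c$ thus has dimension $\dim V'$, and it equals $C$.

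Remove from $C_c$ the points of $X_{sk}$, and the points where $\eta'_{v,j}(\varpi_v)=q_v\eta'_{v,j'}(\varpi_v)$ for some $v$ and $j\neq j'$. These conditions are Zariski closed and fail at $\xi$, so the remaining set is still dense. We claim that it consists of crystalline points when $c$ is large. Let $(y',\eta')$ be in this set, write $\eta'=z^a\eta''$ as above, and put $l=k+a$. Each $l_\sigma$ is strictly decreasing for $c$ large.

We have $(y',\eta'')\in X_l$. By Lemma \ref{lem:soc}, there is $l'\preceq l$ with $(y',\eta'')\in X_{l'}^{\soc}\subset X_{l'}$. Apply (E5) to the character $z^{l'}\eta''=z^{l'-l}\cdot z^k\eta'$ and the element $t=\mathrm{diag}(\varpi_v,\dots,\varpi_v,1,\dots,1)$ with $j$ entries $\varpi_v$. Since $|(z^k\eta')(t)|$ is bounded below on the affinoid $U$, we obtain
\[
\sum_{\sigma\in\Sigma_v}\ \sum_{b\leq j}(l_{\sigma,b}-l'_{\sigma,b})\leq c_0,
\]
with $c_0$ independent of the point and of $c$. Each inner sum vanishes if $l_\sigma$ and $l'_\sigma$ have the same set of first $j$ entries. Otherwise it is at least $l_{\sigma,j}-l_{\sigma,j+1}$. For $c$ large, the second case can only occur for $(\sigma,j)=(\tau,i)$. Hence $l'=l$ or $l'=sl$. But $sl=sk+a$, so $l'=sl$ would give $(y',\eta')\in X_{sk}$. We conclude that $l'=l$.

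Thus there is a non-zero map to $\Pi[y']$ from
\[
\cL_l(\eta'')=L(\lambda(l))\otimes\pi,
\]
where $\pi$ is the normalized smooth induction of $\eta''$, up to an unramified twist. The ratio $\eta''_{v,j}(\varpi_v)/\eta''_{v,j'}(\varpi_v)$ is the same ratio for $\eta'$ multiplied by $\prod_{\sigma\in\Sigma_v}\sigma(\varpi_v)^{a_{\sigma,j'}-a_{\sigma,j}}$. Either all these exponents vanish, or their sum has absolute value greater than $c$. The ratio for $\eta'$ is different from $q_v$, and it is bounded above and below on $U$. So in both cases the ratio for $\eta''$ is different from $q_v$ when $c$ is large. Therefore $\pi$ is irreducible, and it is generated by its spherical vector. By (E4), $y'$ is crystalline.
\end{proof}

\section{Applications to companion points}\label{sec:applications}

Let $y=(r,y^p)\in\fX_\infty(L)$, where $y^p\in\fX'$ and $r$ is generic crystalline. Let $\cR$ be a refinement of $r$ and put $\xi=(y,\eta_{\cR})$. By Lemma \ref{lem:ring}, every arc $\gamma=(\nu,F)$ of $Z$ at $o$ lifts to a map $R^{\square}\to L[[u]]$. We choose such a lift. It gives deformations $r_\gamma$ of $r$ and $\eta_\gamma$ of $\eta_{\cR}$, and hence an arc
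\[
\xi_\gamma=((r_\gamma,y^p),\eta_\gamma)
\]
of $\fX_p\times\fX'\times\cT$ at $\xi$. By (D2), $\wt_{\tau,j}(\eta_\gamma)=\nu_{\tau,jj}$.

\begin{lemma}\label{lem:lift}
Suppose that $\xi\in X_k$. Then $k\succeq k_{\cR}$, and $\xi_\gamma$ lies in $X_k$ if and only if $\gamma$ lies in $Z_k$.
\end{lemma}
\begin{proof}
By (E1), the point $x=(r,z^k\eta_{\cR})$ lies on $\Xtri$. By Theorem \ref{thm:model}, $k\succeq k_{\cR}$, and the arc $(r_\gamma,z^k\eta_\gamma)$ lies in $\Xtri$ if and only if $\gamma$ lies in $Z_k$. The same theorem shows that only one irreducible component $X'$ of $\Xtri$ contains $x$, also after a finite extension of $L$. So $X'$ is geometrically irreducible, and every component of $\Xtri\times\fX'$ through $(x,y^p)$ is the product of $X'$ with a component of $\fX'$. By (E1), $X$ contains $X'\times\{y^p\}$, which gives the equivalence.
\end{proof}

\begin{proposition}\label{prop:descent}
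Suppose that $\xi\in X_k$ and $m=k_{\tau,i}-k_{\tau,i+1}>0$. Let $s\in W$ exchange these two entries. If $sk\succeq k_{\cR}$, then $\xi\in X_{sk}$.
\end{proposition}
\begin{proof}
Assume that $\xi\notin X_{sk}$, and let $\gamma$ be the arc of Lemma \ref{lem:arcs}(2). By Lemma \ref{lem:lift}, $\xi_\gamma$ lies in $X_k$. Since $\nu_{\tau,ii}=\nu_{\tau,i+1,i+1}$, it lies in the section $H$ of Proposition \ref{prop:dense}, and hence in a reduced irreducible component $C$ of $H$ containing $\xi$. Let $v$ be the place with $\tau\in\Sigma_v$, and let $(r_C,\eta_C)$ be the universal representation at $v$ and the universal character over $C$. Put $d=n(m+1)$ and consider the endomorphism
\[
\theta=\nabla-k_{\tau,i}-\wt_{\tau,i}(\eta_C)
\]
of the projective module $E_{\tau,m+1}(r_C)$ of rank $d$.

At a crystalline point of $C$, let $a$ be the value of $k_{\tau,i}+\wt_{\tau,i}(\eta_C)$. By \eqref{eq:sen}, both $a$ and $a-m$ are $\tau$-Hodge--Tate weights. Fontaine's operator is zero there. So $\theta$ vanishes on the summand of index $a$ in \eqref{eq:dif}, which has rank at least $2$, and $\bigwedge^{d-1}\theta$ vanishes at this point. By Proposition \ref{prop:dense}, $\bigwedge^{d-1}\theta=0$ on $C$.

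Now pull back along $\xi_\gamma$, and apply \eqref{eq:dif} over $L[u]/u^j$ for all $j$. We find that the endomorphism
\[
\theta_\gamma=\bigoplus_a\,(a-k_{\tau,i}+\nu_\tau-\nu_{\tau,ii})\qquad\text{of}\qquad\bigoplus_aF_{\tau,a}/F_{\tau,a-m-1},
\]
a free $L[[u]]$-module of rank $d$, satisfies $\bigwedge^{d-1}\theta_\gamma=0$. Its kernel over $L((u))$ therefore has dimension at least $2$. As $\nu\equiv0$ modulo $u$, the map $\theta_\gamma$ is invertible on the summands with $a\neq k_{\tau,i}$. So $\nu_\tau$ has an eigenspace of dimension at least $2$ on a subquotient of $L((u))^n$. This is impossible, because every subquotient of a cyclic module over the polynomial ring $L((u))[T]$ is cyclic.
\end{proof}

\begin{theorem}\label{thm:patched}
Suppose that $\xi\in X_k$ for some $k$. Then for every $k\in\Lambda$,
\[
\xi\in X_k\iff\xi\in X_k^{\soc}\iff k\succeq k_{\cR}.
\]
\end{theorem}
\begin{proof}
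By Lemmas \ref{lem:soc} and \ref{lem:lift}, $\xi\in X_k^{\soc}$ implies $\xi\in X_k$, which implies $k\succeq k_{\cR}$.

Sort $k_{\cR}$ into weakly decreasing order by repeatedly exchanging two adjacent entries which are in strictly increasing order. This gives a chain
\[
k_{\cR}=k^0\prec k^1\prec\dots\prec k^\ell,
\]
where $k^\ell$ is the largest element of $Wk_{\cR}$. By the hypothesis and (E3), $\xi\in X_{k^\ell}$. Applying Proposition \ref{prop:descent} to $k^\ell,\dots,k^1$ in turn gives $\xi\in X_{k_{\cR}}$. By (E3) again, $\xi\in X_k$ for all $k\succeq k_{\cR}$.

Finally, let $k\succeq k_{\cR}$ and let $\gamma$ be the arc of Lemma \ref{lem:arcs}(1). By Lemma \ref{lem:lift}, $\xi_\gamma$ lies in $X_k$, and $\wt(\eta_\gamma)=0$ because $\nu=0$. By Lemma \ref{lem:soc}, $\xi_\gamma$ lies in $X_{k'}^{\soc}\subset X_{k'}$ for some $k'\preceq k$. In particular $\xi\in X_{k'}^{\soc}$, and Lemma \ref{lem:lift} shows that $\gamma$ lies in $Z_{k'}$. But the generic point of $\gamma$ is in $Z_k^\circ$. Lemma \ref{lem:components}(2) gives $k\preceq k'$, so $k'=k$.
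\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $y$ be the point attached to $\rho$ in \eqref{eq:patch}. For every character $\delta'$, the pair $(\rho,\iota(\delta'))$ lies on $Y(U^p,\rhobar)$ if and only if $(y,\delta')\in X$. By (E1) and Theorem \ref{thm:model}, $\delta\in W_{\cR}(\rho)$ for some refinement $\cR$. Thus $\xi=(y,\eta_{\cR})$ satisfies the hypothesis of Theorem \ref{thm:patched}. That theorem gives the assertion about companion points, and a non-zero map $\cL_k(\eta_{\cR})\to\Pi(\rho)^{\an}$ for each $k\succeq k_{\cR}$. Since $\rho$ is generic, the smooth principal series attached to $\eta_{\cR}$ is irreducible. Hence $\cL_k(\eta_{\cR})$ is irreducible (\cite{OS}, \cite[Thm.~2.3]{Br1}), and the map is an embedding.
\end{proof}

\end{document}
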